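# Grünbaum's triangle problem for circles: the answer is 3n/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum conjectured in 1972 that every digon-free arrangement of $n$ pairwise crossing pseudocircles has at least $2n-4$ triangular cells. For pseudocircles the true minimum is now known to be $\lceil 4n/3\rceil$. For ordinary circles the bound $2n-4$ has remained open as the *weak Grünbaum triangle conjecture*. We disprove this conjecture for every $n\ge 11$, and we show that the minimum over simple digon-free arrangements of $n\ge5$ pairwise crossing circles differs from $3n/2$ by at most $1$. The lower bound follows from a new inequality $p_2+2p_3\ge 3n-2$ for the numbers of digons and triangles. It is sharp for every $n$ and false for pseudocircles. We prove it by constructing a proper holomorphic map from a space of marked circle arrangements to a polydisc and comparing dimensions.

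## 1. Introduction

An *arrangement of pseudocircles* is a family of $n\ge2$ simple closed curves on the sphere such that any two meet in exactly two points, where they cross, and no three have a common point. Thus all arrangements in this paper are simple and pairwise crossing, as in Ortner [12]. If all the curves are round, we have an *arrangement of circles*.

The curves divide the sphere into vertices, edges and cells. We write $p_k$ for the number of cells with $k$ vertices. Cells with two vertices are *digons*, and cells with three are *triangles*. For an arrangement in the plane, the unbounded cell is counted like any other.

Ortner [12] showed that embeddability of an abstract arrangement into the sphere is decided by its subarrangements of size four. His question about higher genus was answered by Colin de Verdière, Medina, Roldán-Pensado and Salazar [5]. His paper ends with the remark that all arrangements of four pseudocircles on the sphere can be realized by circles. This fails for five [11], and the difference between circles and pseudocircles has since become a main theme of the subject [7]. Two conjectures of Grünbaum [10] have served as test cases.

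The first is the digon conjecture, $p_2\le 2n-2$ for $n\ge3$. Ackerman, Damásdi, Keszegh, Pinchasi and Raffay proved it for circles [1] and then for pseudocircles [2].

The second is the triangle conjecture [10, Conjecture 3.7], which says that $p_2=0$ implies $p_3\ge 2n-4$. The best previous results are as follows.

- Snoeyink and Hershberger [13] proved $2p_2+3p_3\ge4n$ for pseudocircles. Hence digon-free arrangements have $p_3\ge4n/3$. This was also the best known lower bound for circles.
- Felsner and Scheucher [8] disproved the conjecture for pseudocircles. Felsner, Roch and Scheucher [6] then showed that $\lceil4n/3\rceil$ is attained for every $n\ge6$. Their extremal arrangements cannot be realized by circles.
- Felsner and Scheucher [8] conjectured that Grünbaum's bound does hold for circles, and verified this by computer for $n\le9$.

> **Weak Grünbaum triangle conjecture** [8, 6]. Every digon-free arrangement of $n$ circles has at least $2n-4$ triangles.

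We show that neither $4/3$ nor $2$ is the right constant. Let $t(n)$ be the minimum number of triangles in a digon-free arrangement of $n$ circles.

**Theorem 1.** *For every $n\ge5$,*
$$
\Big\lceil \frac{3n}{2}\Big\rceil-1\ \le\ t(n)\ \le\ \Big\lfloor \frac{3n}{2}\Big\rfloor+1 .
$$
*In particular, $\lceil4n/3\rceil<t(n)<2n-4$ for every $n\ge11$.*

The lower bound is the case $p_2=0$ of a sharp inequality.

**Theorem 2.** *Every arrangement of $n\ge2$ circles satisfies*
$$
p_2+2p_3\ \ge\ 3n-2 .
$$
*For every $n\ge2$, some arrangement of $n$ circles attains equality.*

One motivation for the weak conjecture in [8] was that it would certify non-realizability by a mere count of cells. Theorem 2 supplies such a test. Its proof also gives information on how the digons and triangles are distributed.

**Theorem 3.** *Colour the circles of an arrangement with exactly $k$ colours. For a digon or triangle $T$, let $c(T)$ be the number of colours on its boundary. Then*
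$$
\sum_T \big(c(T)-1\big)\ \ge\ 3(k-1).
$$

**Method.** We place a marker in each digon and each triangle, and move the markers freely. We also move each circle by its own Möbius transformation. As long as no marker meets a circle bounding its own cell, the combinatorics cannot change (Section 2). We record the position of each marker relative to each of these circles. Because the circles pairwise intersect, this gives a proper holomorphic map, and the lower bounds follow by comparing dimensions (Section 3). The constructions are in Section 4.

The idea of moving an arrangement while preventing its triangles from collapsing comes from Belov's proof [3] of Roberts' theorem on lines. A deformation argument for circles appears in [7]. Replacing a pseudocircle by a twisted bundle of pseudocircles is the method of [8, 6]. The new point in our construction is that a three-strand twist can be made with round circles in a certain local situation, and that making it recreates this situation.

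## 2. Markers control the arrangement

Let $\mathbb S=\mathbb C\cup\{\infty\}$ be the Riemann sphere with its round metric. Fix an arrangement $\mathcal A=\{C_1,\dots,C_n\}$ of circles.

Every cell is a Jordan domain. This is clear for two circles, and each further circle only subdivides cells by crosscuts. Consecutive sides of a cell lie on different circles.

Call a cell *small* if it is a digon or a triangle, and let $\mathcal T$ be the set of small cells of $\mathcal A$. For $T\in\mathcal T$, let $I(T)$ be the set of indices of the circles bounding $T$. Thus $|I(T)|=2$ for a digon and $|I(T)|=3$ for a triangle.

The first lemma is standard; compare [8, Section 2].

**Lemma 4.** *Every small cell of a subarrangement of $\mathcal A$ contains a small cell of $\mathcal A$.*

*Proof.* It suffices to consider adding one circle $C$ to a subarrangement with a small cell $R$. Since $C$ crosses the other circles, it is not contained in $R$. It therefore meets $R$ in finitely many disjoint crosscuts, possibly none. Their endpoints are distinct and are not corners of $R$.

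A crosscut divides a region with $m$ corners into two regions with $m+4$ corners in total. If $m\le3$, one of the two has at most three corners. Insert the crosscuts one at a time, and whenever the current region is divided, keep a part with at most three corners. The final region is a small cell inside $R$. ∎

**Lemma 5.** *Let circles $C_i(s)$, for $1\le i\le n$, and points $w_T(s)\in\mathbb S$, for $T\in\mathcal T$, depend continuously on $s\in[0,1]$. Suppose that $C_i(0)=C_i$, that $w_T(0)\in T$, and that*
$$
w_T(s)\notin C_i(s)\qquad\text{for all } s,\text{ all } T\in\mathcal T \text{ and all } i\in I(T). \tag{1}
$$
*Then for every $s$ the circles $C_i(s)$ form an arrangement, and the points $w_T(s)$ are pairwise distinct.*

Condition (1) constrains a marker only relative to the two or three circles of its own cell.

*Proof.* Call $s$ *good* if the circles $C_i(s)$ form an arrangement. Two circles with exactly two common points meet transversally. Hence the good times form an open set containing $0$, and over an interval of good times the arrangement changes by an isotopy.

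By (1) and compactness, there is $\delta>0$ such that $w_T(s)$ has distance at least $\delta$ from $C_i(s)$ for all $s$, all $T$ and all $i\in I(T)$.

Suppose that all times in $[0,s]$ are good. The small cells at time $s$ are then the continuations $T(s)$ of the cells $T\in\mathcal T$. The boundary of $T(s)$ lies on the circles indexed by $I(T)$, so by (1) the marker has never crossed it. Thus $w_T(s)\in T(s)$, and $T(s)$ contains the open cap of radius $\delta$ about $w_T(s)$. Let $\alpha>0$ be the area of such a cap. By Lemma 4,
$$
\text{every small cell of every subarrangement at time } s \text{ has area at least } \alpha. \tag{2}
$$

Suppose that some time is not good, and let $\tau>0$ be the first one. Then (2) holds for all $s<\tau$. There are two cases.

*Two circles are tangent, equal or disjoint at time $\tau$.* Then some open disc bounded by the first is disjoint from some open disc bounded by the second. For $s<\tau$, the intersection of the corresponding discs is a digon of the subarrangement formed by these two circles. Its area tends to $0$ as $s\to\tau$, contradicting (2).

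*All pairs cross at time $\tau$, but three circles pass through one point.* Their tangent directions at that point are distinct. For $s$ slightly less than $\tau$, the three circles are not concurrent, so near that point they bound a triangle of their own subarrangement. This triangle shrinks to the point as $s\to\tau$, again contradicting (2).

Hence all times are good. The markers lie in distinct cells $T(s)$, so they are distinct. ∎

As a first consequence we recover, for circles, a result of Snoeyink and Hershberger [13].

**Corollary 6.** *Each circle of $\mathcal A$ bounds at least two small cells on each of its two sides.*

*Proof.* Choose a marker in every small cell. Suppose that an open disc $D$ bounded by $C_i$ contains at most one $T\in\mathcal T$ with $i\in I(T)$. Let $z$ be the marker of this cell if it exists. Otherwise let $z$ be any point of $D$ on none of the circles.

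Shrink $C_i$ within $\overline D$ towards $z$, through circles surrounding $z$, and keep everything else fixed. Condition (1) holds throughout. But the circle eventually misses all the other circles, contradicting Lemma 5. ∎

## 3. The lower bounds

### 3.1. The space of marked arrangements

The group $G=\mathrm{SL}_2(\mathbb C)$ is a closed complex submanifold of $\mathbb C^4$ of dimension $3$. It acts on $\mathbb S$ by Möbius transformations, which map circles to circles.

Let $P=\{(i,T):T\in\mathcal T,\ i\in I(T)\}$. For $(i,T)\in P$, let $D_{i,T}\subset\mathbb S$ be the open disc bounded by $C_i$ that contains $T$. Define
$$
M=\Big\{(g,w)\in G^n\times\mathbb S^{\mathcal T}\ :\ g_1=1,\quad g_i^{-1}w_T\in D_{i,T}\ \text{ for all }(i,T)\in P\Big\}.
$$
This is an open subset of $G^{n-1}\times\mathbb S^{\mathcal T}$.

Choose a point $z_T$ in each $T\in\mathcal T$. Let $X$ be the connected component of $M$ containing the base point $\big((1,\dots,1),(z_T)\big)$. Put
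$$
\Omega=\prod_{(i,T)\in P}D_{i,T},\qquad
\Phi:X\to\Omega,\qquad
\Phi(g,w)=\big(g_i^{-1}w_T\big)_{(i,T)\in P}.
$$
The map $\Phi$ is holomorphic. Both $X$ and $\Omega$ are connected complex manifolds, of dimensions
$$
\dim_{\mathbb C}X=3(n-1)+p_2+p_3,\qquad \dim_{\mathbb C}\Omega=2p_2+3p_3. \tag{3}
$$

Every point of $X$ is joined to the base point by a path in $X$. Along this path, the circles $g_iC_i$ and the markers $w_T$ satisfy (1). Lemma 5 therefore gives
$$
w_T\ne w_{T'}\qquad\text{for all }(g,w)\in X\text{ and all } T\ne T'. \tag{4}
$$

### 3.2. Properness

**Proposition 7.** *The map $\Phi$ is proper.*

*Proof.* It suffices to show that $\Phi^{-1}(K)$ is compact when $K=\prod K_{i,T}$ is a product of compact sets $K_{i,T}\subset D_{i,T}$. Choose a connected open neighbourhood $U$ of $1$ in $G$ such that
$$
h^{-1}K_{i,T}\subset D_{i,T}\qquad\text{for all }h\in U\text{ and all }(i,T)\in P.
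$$

*Step 1: the circles still intersect after a perturbation of uniform size.* We claim that
$$
hC_1\cap g_jh'C_j\ne\varnothing\qquad\text{for all }(g,w)\in\Phi^{-1}(K),\ \ h,h'\in U,\ \ j\ne1. \tag{5}
$$

First follow a path in $X$ from the base point to $(g,w)$. Then choose paths $h_s$ and $h'_s$ in $U$ from $1$ to $h$ and to $h'$. Move the first circle as $h_sC_1$ and the $j$-th as $g_jh'_sC_j$, keeping the markers and all other circles fixed.

If $j\in I(T)$, then
$$
(g_jh'_s)^{-1}w_T\in (h'_s)^{-1}K_{j,T}\subset D_{j,T},
$$
so $w_T\notin g_jh'_sC_j$. The same argument applies to the first circle, since $g_1=1$. Thus the whole motion satisfies (1), and Lemma 5 gives (5).

*Step 2: the matrices $g_j$ are bounded on $\Phi^{-1}(K)$.* Suppose instead that $\|g_j^{(\nu)}\|\to\infty$ along a sequence in $\Phi^{-1}(K)$. The singular value decomposition gives
$$
g_j^{(\nu)}=A_\nu\begin{pmatrix}\lambda_\nu&0\\0&\lambda_\nu^{-1}\end{pmatrix}B_\nu,
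\qquad A_\nu,B_\nu\in \mathrm{SU}(2),\quad \lambda_\nu\to\infty .
$$
Pass to a subsequence with $A_\nu\to A$ and $B_\nu\to B$, and put $a=A(\infty)$ and $r=B^{-1}(0)$. The middle factor acts by $z\mapsto\lambda_\nu^2z$. Hence the maps $g_j^{(\nu)}$ converge to the constant $a$, uniformly on compact subsets of $\mathbb S\setminus\{r\}$.

An arbitrarily small rotation moves a circle off a given point. So we can choose $h,h'\in U$ with $a\notin hC_1$ and $r\notin h'C_j$. The circles $g_j^{(\nu)}h'C_j$ then shrink to $a$, and for large $\nu$ they miss $hC_1$. This contradicts (5).

*Step 3: compactness.* By Step 2 and compactness of $\mathbb S$, every sequence in $\Phi^{-1}(K)$ has a subsequence converging in $G^n\times\mathbb S^{\mathcal T}$. The limit satisfies $g_1=1$ and $g_i^{-1}w_T\in K_{i,T}$ for all $(i,T)\in P$, so it lies in $M$. Since the component $X$ is closed in $M$, the limit lies in $\Phi^{-1}(K)$. ∎

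### 3.3. Counting dimensions

We use two standard facts from several complex variables; see [4, 9].

**(A)** A holomorphic function on a complex manifold takes only finitely many values on any compact analytic subset. This is the maximum principle for analytic sets.

**(B)** If a holomorphic map $Y\to Z$ between nonempty connected complex manifolds has finite fibres, then $\dim Y\le\dim Z$. If the dimensions are equal, the map is open.

**Lemma 8.** *The fibres of $\Phi$ are finite.*

*Proof.* By Proposition 7, a fibre $\Phi^{-1}(u)$ is a compact analytic subset of $X$. The matrix entries of the $g_i$ are holomorphic functions on $X$. By (A), only finitely many tuples $g$ occur in the fibre. On the fibre, $g$ determines $w$, because $w_T=g_iu_{i,T}$ for any $i\in I(T)$. ∎

**Proof of the inequality in Theorem 2.** By Lemma 8 and (B), $\dim X\le\dim\Omega$.

Suppose that equality holds. Then $\Phi(X)$ is open by (B), and it is closed by Proposition 7. Since $\Omega$ is connected, $\Phi$ is onto.

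By Corollary 6, there are distinct small cells $T,T'$ bounded by $C_1$ with $D_{1,T}=D_{1,T'}$. Choose $u\in\Omega$ with $u_{1,T}=u_{1,T'}$. Any preimage of $u$ has $w_T=w_{T'}$, contradicting (4).

Hence $\dim X+1\le\dim\Omega$. By (3), this reads
$$
3(n-1)+p_2+p_3+1\le 2p_2+3p_3,
$$
which is $p_2+2p_3\ge3n-2$. ∎

**Proof of Theorem 3.** Consider the points of $X$ at which $g_i=g_j$ whenever $C_i$ and $C_j$ have the same colour. They form an open subset of a copy of $G^{k-1}\times\mathbb S^{\mathcal T}$, and this subset contains the base point. Let $Y$ be one of its components, so that $\dim Y=3(k-1)+|\mathcal T|$.

On $Y$, the coordinates $(i,T)$ and $(j,T)$ of $\Phi$ agree whenever $C_i$ and $C_j$ have the same colour. Discarding these repetitions gives a holomorphic map from $Y$ to a product of $\sum_Tc(T)$ discs. Its fibres are finite by Lemma 8. By (B), $3(k-1)+|\mathcal T|\le\sum_Tc(T)$. ∎

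## 4. The constructions

### 4.1. Replacing a circle by a thin bundle

Let $C$ be a circle of an arrangement $\mathcal A$ of at least three circles. View $\mathbb S$ as the unit sphere in $\mathbb R^3$, with coordinates $(\xi_1,\xi_2,\xi_3)$. After a Möbius transformation, $C$ is the equator $\xi_3=0$. Parametrize it by
$$
(\xi_1,\xi_2)=\Big(\frac{2x}{1+x^2},\ \frac{x^2-1}{1+x^2}\Big),\qquad x\in\mathbb R\cup\{\infty\}.
$$
Further Möbius transformations allow any real projective change of the parameter $x$.

Let $q$ be a real polynomial of degree at most two. The function $q(x)/(1+x^2)$ is the restriction to $C$ of an affine function $\ell_q(\xi_1,\xi_2)$. For small $\varepsilon>0$, the plane $\xi_3=\varepsilon\ell_q(\xi_1,\xi_2)$ cuts the sphere in a circle $C_q$ close to $C$. We call this circle a *strand*.

Take two or three such polynomials. Assume that each pairwise difference has two simple real zeros, that all these zeros are distinct, and that none is a vertex of $\mathcal A$. Replace $C$ by the corresponding strands.

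The other circles cross $C$ transversally at distinct points. So a narrow band around $C$ has smooth coordinates $(x,\xi_3)$ in which the other circles are vertical segments over the vertices on $C$. In these coordinates $C_q$ is the graph
$$
\xi_3=\varepsilon\Big(\frac{q(x)}{1+x^2}+O(\varepsilon)\Big),
$$
where the error is measured in the $C^1$ norm on $C$. For small $\varepsilon$ we therefore obtain an arrangement of circles. Its pattern within the band is that of the graphs of the functions $q(x)/(1+x^2)$ together with the vertical segments.

The new arrangement has two kinds of cells.

- *Outer cells* correspond bijectively to the cells of $\mathcal A$. A side $e\subset C$ of an old cell is replaced by the part of the upper or lower envelope of the strands over $e$. The cell gains one vertex for each crossing on that part of the envelope.
- *Inner cells* lie between consecutive strands, over a single edge of $C$. Over an edge where no strands cross, they are quadrilaterals.

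A triangle has at most one side on $C$, so distinct edges of $C$ border distinct triangles.

### 4.2. Doubling

**Lemma 9.** *Let $\mathcal A$ be an arrangement of $n\ge3$ circles.*

*(a) If $\mathcal A$ is digon-free, there is a digon-free arrangement of $n+1$ circles with at most $p_3(\mathcal A)+2$ triangles.*

*(b) If $\mathcal A$ has a triangle, there is an arrangement of $n+1$ circles that has a triangle and whose value of $p_2+2p_3$ exceeds that of $\mathcal A$ by at most $3$.*

*Proof.* Replace a circle $C$ by two strands, given by the polynomials $0$ and $(x-x_1)(x-x_2)$.

(a) By Corollary 6, at least two edges of $C$ border triangles. Put $x_1$ and $x_2$ in the interiors of two such edges. Over each of them the inner cells are two triangles, and all other inner cells are quadrilaterals. The old cells along these two edges gain vertices, so at least two old triangles disappear. No digon is created.

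(b) Choose $C$ with an edge $e$ that borders a triangle, and put both zeros in the interior of $e$. The inner cells over $e$ are two triangles and a digon, which contribute $5$ to $p_2+2p_3$. Both old cells along $e$ gain two vertices, so neither is small afterwards. One of them was a triangle, so the net increase is at most $5-2=3$. ∎

**Proof of sharpness in Theorem 2.** Two crossing circles have $p_2=4=3\cdot2-2$.

For $n=3$, take three equal mutually tangent circles in the plane and enlarge them slightly. The cells are three digons, three quadrilaterals and two triangles, the central one and the unbounded one. Thus $p_2+2p_3=7$.

Repeated use of Lemma 9(b) gives, for every larger $n$, an arrangement with $p_2+2p_3\le3n-2$. Equality holds by Section 3. ∎

### 4.3. Tripling

Lemma 9(a) costs two triangles for each new circle. The next operation costs only three triangles for two new circles.

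A *hinge* is a pair of consecutive edges of one circle, each of which borders exactly one triangle.

**Lemma 10.** *Let $\mathcal A$ be a digon-free arrangement of $n$ circles. Let $e_1,e_2,e_3$ be distinct edges of one circle $C$, with $e_1$ and $e_2$ consecutive. Let $m$ be the number of triangles bordering these three edges. Then there is a digon-free arrangement of $n+2$ circles that has exactly $p_3(\mathcal A)+6-m$ triangles and has a hinge.*

*Proof.* Let $v$ be the common vertex of $e_1$ and $e_2$. Choose the parameter $x$ so that $v=0$, the point $\infty$ is interior to $e_3$, and $e_1$ lies on the negative side of $0$. After rescaling, $[-1,0)$ lies in the interior of $e_1$ and $(0,1]$ lies in the interior of $e_2$. Choose $\eta\in(0,1)$ so small that the arc $|x|\ge1/\eta$ lies in the interior of $e_3$.

Replace $C$ by three strands $a,b,c$, given by
$$
q_a=(x+\eta)(1-\eta x),\qquad q_b=(x-\eta)(1+\eta x),\qquad q_c=0.
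$$
Then
$$
q_a-q_b=2\eta\,(1-x^2).
$$
The zeros of the three differences are $\pm1$, $\pm\eta$ and $\pm1/\eta$. They are simple and distinct, and none is a vertex, so Section 4.1 applies.

On the interval $(-1/\eta,-1)$, the order of the strands from bottom to top is $abc$. Going once around $C$ in the direction of increasing $x$, we meet the following crossings.

| position | $-1$ | $-\eta$ | $\eta$ | $1$ | $1/\eta$ | $-1/\eta$ |
|---|---|---|---|---|---|---|
| edge | $e_1$ | $e_1$ | $e_2$ | $e_2$ | $e_3$ | $e_3$ |
| strands crossing | $a,b$ | $a,c$ | $b,c$ | $a,b$ | $a,c$ | $b,c$ |
| order afterwards | $bac$ | $bca$ | $cba$ | $cab$ | $acb$ | $abc$ |

*Counting triangles.* Over each $e_i$, first the two lower strands cross and then the two upper strands cross. There are therefore four inner cells over $e_i$:

- between the two lower strands, a triangle at the start of $e_i$, followed by a quadrilateral;
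- between the two upper strands, a quadrilateral, followed by a triangle at the end of $e_i$.

All other inner cells are quadrilaterals. So there are six inner triangles and no inner digons.

Each envelope has one crossing over each $e_i$. Hence the $m$ old triangles along $e_1,e_2,e_3$ become quadrilaterals, while all other old triangles remain triangles. No outer cell loses a vertex. The new arrangement is therefore digon-free and has $p_3(\mathcal A)+6-m$ triangles.

*Finding a hinge.* Let $C'$ be the other circle of $\mathcal A$ through $v$. It crosses the bundle at $x=0$, where the order of the strands is $bca$. Consider the two consecutive edges of $C'$ inside the bundle there.

The edge from $b$ to $c$ borders a quadrilateral over $e_1$ and a triangle over $e_2$. The edge from $c$ to $a$ borders a triangle over $e_1$ and a quadrilateral over $e_2$. These two edges form a hinge. ∎

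**Proof of Theorem 1.** The lower bound is Theorem 2 with $p_2=0$.

For the upper bound, start with three mutually orthogonal great circles. All eight cells are triangles, and each circle has four edges. Apply Lemma 10 to three edges of one circle, so that $m=6$. This gives a digon-free arrangement of five circles with eight triangles and a hinge.

Now suppose that a digon-free arrangement has a hinge $e_1,e_2$ on a circle $C$. These two edges border exactly two triangles in total, whereas $C$ bounds at least four by Corollary 6. So a third edge $e_3$ of $C$ borders a triangle. Lemma 10 applies with $m\ge3$. It adds two circles and at most three triangles, and the result is again digon-free with a hinge.

By induction, for every odd $n\ge5$,
$$
t(n)\le 8+3\cdot\frac{n-5}{2}=\frac{3n+1}{2}=\Big\lfloor\frac{3n}2\Big\rfloor+1 .
$$
For even $n\ge6$, Lemma 9(a) gives $t(n)\le t(n-1)+2\le 3n/2+1$.

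Finally, for $n>10$ we have $3n/2+1<2n-4$ and $3n/2-1>(4n+2)/3\ge\lceil4n/3\rceil$. ∎

For example, four applications of Lemma 10 give eleven pairwise crossing circles with no digon and at most $17$ triangles, whereas the conjecture requires $18$.

## 5. What remains open

Theorem 1 leaves two possible values of $t(n)$ for odd $n$ and three for even $n$. We do not know which is correct. Together with the computation in [8], it decides the weak Grünbaum conjecture for every $n$ except $n=10$.

Felsner and Scheucher [8] also conjecture that $p_3\ge n-1$ for every arrangement of $n\ge3$ pseudocircles, with digons allowed. Theorem 2 proves this for arrangements of circles with at most $n+1$ digons. We do not settle the general case.

The proof of Lemma 5 uses the assumption that no three circles are concurrent. We make no claim about lower bounds when multiple points are allowed.

## References

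1. E. Ackerman, G. Damásdi, B. Keszegh, R. Pinchasi, R. Raffay, *On the number of digons in arrangements of pairwise intersecting circles*, Combinatorica 45 (2025), article 30.
2. E. Ackerman, G. Damásdi, B. Keszegh, R. Pinchasi, R. Raffay, *The maximum number of digons formed by pairwise intersecting pseudocircles*, Proc. SoCG 2025; arXiv:2412.10023.
3. A. Ya. Belov, *On a problem of combinatorial geometry*, Russian Math. Surveys 47 (1992), no. 3.
4. E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
5. É. Colin de Verdière, C. Medina, E. Roldán-Pensado, G. Salazar, *Embeddability of arrangements of pseudocircles and graphs on surfaces*, Discrete Comput. Geom. 64 (2020); arXiv:1704.07688.
6. S. Felsner, S. Roch, M. Scheucher, *Arrangements of pseudocircles: on digons and triangles*, Computing in Geometry and Topology; arXiv:2208.12110.
7. S. Felsner, M. Scheucher, *Arrangements of pseudocircles: on circularizability*, Discrete Comput. Geom. 64 (2020); arXiv:1712.02149.
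8. S. Felsner, M. Scheucher, *Arrangements of pseudocircles: triangles and drawings*, Discrete Comput. Geom. 65 (2021); arXiv:1708.06449.
9. H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.
10. B. Grünbaum, *Arrangements and Spreads*, CBMS Regional Conference Series in Mathematics 10, Amer. Math. Soc., 1972.
11. J. Linhart, R. Ortner, *An arrangement of pseudocircles not realizable with circles*, Beiträge Algebra Geom. 46 (2005), 351–356.
12. R. Ortner, *Embeddability of arrangements of pseudocircles into the sphere*, European J. Combin. 29 (2008), 457–469.
13. J. Snoeyink, J. Hershberger, *Sweeping arrangements of curves*, in: Discrete and Computational Geometry, DIMACS Series 6, Amer. Math. Soc., 1991, 309–349.
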